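# The Power-Ginibre decomposition from Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubach proved that the $M$-th powers of the complex Ginibre eigenvalues are distributed as a superposition of $M$ independent determinantal processes. We give a short direct proof. The terms of one Laplace expansion of the Vandermonde determinant are orthogonal on each fibre of the power map. Pythagoras' theorem then writes the density of the powers as the density of the superposition. The proof evaluates no integral and uses no test functions, moments or uniqueness theorem.

## 1. The theorem

Write $[N]=\{1,\dots,N\}$ and
$$\Delta(x_1,\dots,x_n)=\det\big(x_i^{\,j-1}\big)_{i,j=1}^n=\prod_{i<j}(x_j-x_i),$$
with $\Delta=1$ for $n\le 1$. For $A\subset[N]$, let $w_A=(w_i)_{i\in A}$, listed in increasing order of $i$. Point configurations are multisets, and unions count multiplicity.

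Consider an $N\times N$ matrix with independent $\mathcal N_{\mathbb C}(0,1/N)$ entries. By Ginibre's formula [7], its eigenvalues $\lambda_1,\dots,\lambda_N$, taken in uniformly random order, have density proportional to
$$|\Delta(z)|^2\prod_{i=1}^N e^{-N|z_i|^2} \tag{1}$$
with respect to Lebesgue measure on $\mathbb C^N$. As in [2], this is our starting point.

Fix $M\ge1$. For $1\le k\le M$ put
$$I_k=\{j\in[N]: j\equiv k \bmod M\},\qquad n_k=|I_k|,\qquad \omega_k(x)=|x|^{2(k-M)/M}e^{-N|x|^{2/M}}.$$
The block $\mathrm{Gin}(N,M,k)$ consists of $n_k$ points with joint probability density
$$p_k(x)=\frac1{Z_k}\,|\Delta(x)|^2\prod_{i=1}^{n_k}\omega_k(x_i),\qquad x\in\mathbb C^{n_k}.$$
The constant $Z_k$ is finite because $2(k-M)/M>-2$ and $\omega_k$ decays faster than any power. If $n_k=0$, the block is empty and $p_k=1$.

**Theorem 1** (Dubach [2, Theorem 1.5]). *For all $N,M\ge1$,*
$$\{\lambda_1^M,\dots,\lambda_N^M\}\ \overset{d}{=}\ \bigcup_{k=1}^M \mathrm{Gin}(N,M,k),$$
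*where the $M$ blocks are independent.*

## 2. The proof

Let $\mathcal P$ be the set of ordered partitions $S=(S_1,\dots,S_M)$ of $[N]$ with $|S_k|=n_k$. Write $w_i=z_i^M$.

**Step 1: expand.** In the matrix $(z_i^{\,j-1})$, the entries of row $i$ in the columns $I_k$ are $z_i^{k-1}(1,w_i,\dots,w_i^{n_k-1})$. Laplace expansion along the column groups $I_1,\dots,I_M$ therefore gives
$$\Delta(z)=\sum_{S\in\mathcal P}\pm\, m_S(z)\prod_{k=1}^M\Delta(w_{S_k}),\qquad m_S(z)=\prod_{k=1}^M\prod_{i\in S_k}z_i^{k-1}, \tag{2}$$
with signs depending only on $S$. (This is the Leibniz formula, with the permutations $\sigma$ grouped according to the sets $S_k=\sigma^{-1}(I_k)$.)

**Step 2: apply Pythagoras.** Fix $w\in(\mathbb C\setminus\{0\})^N$, and let $z$ run over the fibre $F_w=\{z: z_i^M=w_i\text{ for all }i\}$. The factors $\Delta(w_{S_k})$ are constant on $F_w$. The $m_S$ are distinct monomials with all exponents less than $M$. They are orthogonal on $F_w$, because in each coordinate a geometric sum gives
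$$\sum_{z_i:\ z_i^M=w_i}z_i^a\,\overline{z_i}^{\,b}=M\,|w_i|^{2a/M}\,\mathbf 1_{a=b}\qquad(0\le a,b<M).$$
Hence
$$\sum_{z\in F_w}|\Delta(z)|^2=M^N\sum_{S\in\mathcal P}\ \prod_{k=1}^M\Big(|\Delta(w_{S_k})|^2\prod_{i\in S_k}|w_i|^{2(k-1)/M}\Big). \tag{3}$$

**Step 3: read off the density.** The map $z_i\mapsto w_i$ has real Jacobian $M^2|w_i|^{2-2/M}$. By (1), the density $q(w)$ of $(\lambda_1^M,\dots,\lambda_N^M)$ is thus proportional to (3) multiplied by $\prod_i|w_i|^{2/M-2}e^{-N|w_i|^{2/M}}$. This factor turns each $|w_i|^{2(k-1)/M}$ into $\omega_k(w_i)$, so
$$q(w)=\frac1{|\mathcal P|}\sum_{S\in\mathcal P}\ \prod_{k=1}^M p_k(w_{S_k}). \tag{4}$$
The constant must be $1/|\mathcal P|$, since $q$ and every summand are probability densities.

Under the summand indexed by $S$, the tuples $w_{S_1},\dots,w_{S_M}$ are independent with densities $p_1,\dots,p_M$. So under every summand, and hence under $q$, the multiset $\{w_1,\dots,w_N\}$ has the law stated in the theorem. $\qquad\blacksquare$

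**Example.** For $N=3$ and $M=2$, formula (2) reads
$$\Delta(z)=-z_1(w_3-w_2)+z_2(w_3-w_1)-z_3(w_2-w_1).$$
Averaging $|\Delta|^2$ over the signs of the $z_i$ removes the cross terms and leaves
$$|w_1|\,|w_3-w_2|^2+|w_2|\,|w_3-w_1|^2+|w_3|\,|w_2-w_1|^2 .$$
Each term describes a repelling pair and an independent third point.

## 3. Earlier proofs, and what is new

Kostlan [9] proved that the moduli of the Ginibre eigenvalues are distributed as a set of independent variables. Hough, Krishnapur, Peres and Virág [8] proved the case $M\ge N$ of Theorem 1. Rains [10] proved the analogue for Haar unitary matrices and every $M$. Forrester [6] and Edelman and La Croix [5] proved the analogue for the GUE and $M=2$; the latter paper also discusses the connection with Ginibre matrices. Theorem 1 is taken from [2], and the recent application [3] quotes it from there.

I know of two earlier methods for such block decompositions.

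**Product statistics** (Dubach [2]). Andréief's identity expresses $\mathbb E\prod_i g(\lambda_i^M)$ as a determinant, for $g$ a polynomial in a variable and its conjugate. Rotation invariance makes this determinant factor over residue classes. A second use of Andréief's identity identifies the factors. One then proves that these products span the symmetric polynomials, and appeals to moment determinacy.

The last step needs care. For $M\ge3$ the powers have no exponential moment, so the criterion quoted in the 2017 arXiv version of [2] does not apply to them directly. One can instead take $g$ bounded and invoke the theorem that the generating functional determines a point process [4]. The table below allows for this shorter variant.

**Desymmetrisation** (Rains [10], Edelman and La Croix [5]). One rewrites $|\Delta|^2$ as the sum of $N!$ permuted copies of an auxiliary determinant, which is not itself a nonnegative density. Averaging removes the entries that join different residue classes, and the determinant factors. Each factor is then symmetrised again to recover a squared Vandermonde determinant. This method can also be carried over to the Ginibre weight.

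Apart from the change of variables $w=z^M$, which all three methods use, the steps are as follows.

| Step | Product statistics | Desymmetrisation | Section 2 |
|---|---|---|---|
| Replace the squared Vandermonde by an auxiliary determinant | Andréief | desymmetrise | not needed |
| Use orthogonality under rotations | yes | yes | yes |
| Group permutations by residue class | block factorisation | block factorisation | Laplace expansion |
| Convert each factor back to a squared Vandermonde | Andréief again | symmetrise again | not needed |
| Recover the law from statistics | spanning lemma and moments, or generating functional | moments on the torus in [10], not needed in [5] | not needed |

The contribution of this note is the proof in Section 2. It splits $\Delta$ into blocks *before* taking the squared modulus. The surviving terms are then already the nonnegative product densities of the theorem, so nothing has to be converted or reconstructed. The proof also gives the pointwise formula (4), and from it an explicit splitting of a given spectrum (Corollary 2).

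The ingredients are classical, and there are close precedents.

- For $M\ge N$, (2) is the Leibniz formula, and Step 2 is the orthogonality of monomials behind [8, 9].
- For $M=2$ and real variables, the fibre-sum identity (3) is in [5], proved by desymmetrisation.
- For $M=2$, Bornemann and La Croix [1] compute a single coefficient of (2) in their study of the GOE.

I have not seen Theorem 1 derived from the orthogonality of the full expansion (2).

## 4. Complements

Nothing in this section is needed for Theorem 1. We recover the other forms of the decomposition stated in [2], and add the explicit splitting.

### Constants and kernels

Since $\omega_k$ is radial, the monomials $x^l$ are orthogonal in $L^2(\omega_k\,dm)$, where $m$ is Lebesgue measure on $\mathbb C$. The substitution $t=|x|^{2/M}$ gives their squared norms:
$$\int_{\mathbb C}|x|^{2l}\omega_k(x)\,dm(x)=\pi M\int_0^\infty t^{Ml+k-1}e^{-Nt}\,dt=h_{Ml+k},\qquad h_j:=\frac{\pi M\,(j-1)!}{N^{j}}.$$
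The $n_k!$ monomials of $\Delta(x_1,\dots,x_{n_k})$ are therefore orthogonal and have equal norms. Thus
$$Z_k=n_k!\prod_{j\in I_k}h_j .$$
Multiplying the matrix $\big(x_i^l/\sqrt{h_{Ml+k}}\big)_{i,l}$ by its adjoint gives
$$p_k(x)=\frac1{n_k!}\det\big(K_k(x_i,x_j)\big)_{i,j=1}^{n_k}\prod_{i=1}^{n_k}\omega_k(x_i),\qquad K_k(x,y)=\sum_{l=0}^{n_k-1}\frac{(x\bar y)^l}{h_{Ml+k}}.$$
This is the joint density of the determinantal projection process with kernel $K_k$ and reference measure $\omega_k\,dm$ (see [8]). The constants and kernels agree with those of [2], which places some constant factors in the weight instead.

### Splitting a given spectrum

**Corollary 2.** *Given $w_i=\lambda_i^M$, choose $S\in\mathcal P$ with probability proportional to*
$$\prod_{k=1}^M\Big(|\Delta(w_{S_k})|^2\prod_{i\in S_k}|w_i|^{2(k-1)/M}\Big).$$
*Then $w_{S_1},\dots,w_{S_M}$ are independent, with densities $p_1,\dots,p_M$.*

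*Proof.* The displayed weight equals $\prod_kp_k(w_{S_k})$ times a factor that does not depend on $S$. By (4), the pair $(S,w)$ has joint density $|\mathcal P|^{-1}\prod_kp_k(w_{S_k})$. So the conclusion holds conditionally on each value of $S$, and hence unconditionally. $\blacksquare$

### General weights

The Gaussian weight entered only through its invariance under rotation by $2\pi/M$. For a tuple $x$, write $x^M$ for its coordinatewise power.

**Theorem 3.** *Let $\mu$ be a $\sigma$-finite Borel measure on $\mathbb C$, invariant under $z\mapsto e^{2\pi i/M}z$, such that $Y=\int|\Delta|^2\,d\mu^{\otimes N}$ satisfies $0<Y<\infty$. Let $\lambda$ have law $Y^{-1}|\Delta|^2\mu^{\otimes N}$. For $x\in\mathbb C^{n_k}$ put*
$$r_k(x)=|\Delta(x^M)|^2\prod_{i=1}^{n_k}|x_i|^{2(k-1)},\qquad Y_k=\int r_k\,d\mu^{\otimes n_k}.$$
*Then $0<Y_k<\infty$ for every $k$. If $X_1,\dots,X_M$ are independent tuples with laws $Y_k^{-1}r_k\,\mu^{\otimes n_k}$, then*
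$$\{\lambda_1^M,\dots,\lambda_N^M\}\ \overset d=\ \bigcup_{k=1}^M X_k^M .$$

*Proof.* Let $u$ run over the $N$-tuples of $M$-th roots of unity. Identity (3) says that
$$\frac1{M^N}\sum_u|\Delta(u_1z_1,\dots,u_Nz_N)|^2=\sum_{S\in\mathcal P}\prod_{k=1}^Mr_k(z_{S_k}).$$
By continuity, this also holds when some $z_i=0$. Multiply by $f(z^M)$, where $f\ge0$ is a symmetric Borel function, and integrate against $\mu^{\otimes N}$. The terms on the left have equal integrals by the invariance of $\mu$. The terms on the right have equal integrals by relabelling the variables. Thus
$$\int f(z^M)\,|\Delta(z)|^2\,d\mu^{\otimes N}=|\mathcal P|\int f(z^M)\prod_{k=1}^Mr_k(z_{I_k})\,d\mu^{\otimes N}. \tag{5}$$
Taking $f=1$ gives $Y=|\mathcal P|\prod_kY_k$ by Tonelli's theorem, with $0\cdot\infty=0$. Since $Y>0$, no $Y_k$ vanishes. Since $Y<\infty$, all of them are then finite. Dividing (5) by $Y$ proves the claim. $\blacksquare$

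For Gaussian $\mu$, the $X_k$ are Dubach's root distributions $\mathrm R(N,M,k)$, so this is his detailed form of Theorem 1. For $d\mu=e^{-V(|z|^2)}dm$ it is his general power decomposition, obtained here without truncating the potential. Uniform measure on the unit circle gives Rains' decomposition into independent $\mathrm{CUE}(n_k)$ blocks. An even measure on $\mathbb R$ with $M=2$ gives the decomposition of [5, 6].
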